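# Low Steklov eigenvalues of surfaces by the length–area method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Perrin's three theorems on the low Steklov eigenvalues of surfaces with several boundary components. If an eigenfunction takes different values near two boundary components, the level curves in between are long, and the coarea formula forces its energy to be large. No Cheeger-type inequality, auxiliary eigenvalue problem or gradient estimate is needed. The resulting bounds are at least as strong as the original ones. For compact hyperbolic surfaces they also improve the known dependence on the Euler characteristic.

## 1. Results

Let $M$ be a compact connected Riemannian surface with boundary components $\Sigma_1,\dots,\Sigma_b$, where $b\ge2$. We write $|\cdot|$ for length or area, and set
$$a=\max_i|\Sigma_i|,\qquad a_0=\min_i|\Sigma_i|,\qquad E(u)=\int_M|\nabla u|^2 .$$
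The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ are the min–max values of $E(u)/\int_{\partial M}u^2$. The eigenfunctions are harmonic and smooth up to the boundary.

A *multicurve* is a finite union of disjoint simple closed curves in the interior of $M$. It is an *$n$-cut* if it divides $M$ into exactly $n+1$ components, each containing some $\Sigma_i$. Let $\ell$ be the infimum of the lengths of $1$-cuts.

We say that $M$ has *flat collars of depth $L$* if $\partial M$ has a neighbourhood $V$ isometric to $\partial M\times[0,L)$. When $L=1$, we use two more quantities:

- $D=\max\{d(p,q):p,q\in\partial M\}$.
- $\iota$ is the least injectivity radius at a point outside $V$ lying on a minimising geodesic between two boundary points. As in [P], $\iota\le1$.

A *hyperbolic surface* is here orientable, of curvature $-1$ and genus $g$, with geodesic boundary. Its area is $2\pi|\chi|=2\pi(2g-2+b)$. Let $\ell_n$ be the infimum of the lengths of $n$-cuts made of geodesics, with $\ell_n=\infty$ if there are none. Put
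$$\varepsilon_0=2\operatorname{arcsinh}1,\qquad w(x)=\operatorname{arcsinh}\frac1{\sinh(x/2)} .$$

### Previous work

Perrin [P, Theorems 1–3] proved the following when all the $\Sigma_i$ have length $a$.

**(P1)** If $M$ has flat collars of depth $1$, then $\sigma_1\ge \dfrac{\min\{\ell,1\}^2}{2(b-1)a|M|}$.

**(P2)** If moreover the curvature is at least $-k^2$, with $k>0$, and $a\le D$, then $\sigma_1\ge\dfrac{1}{16b^2\cosh k}\cdot\dfrac{\iota}{aD}$.

**(P3)** Let $M$ be hyperbolic with $a\le\varepsilon_0$, and with $g\ne0$ or $b>3$. Then for $1\le n<\lceil b/2\rceil$,
$$C_1(g,b)\,\ell_n^2\le\sigma_n\le C_2\,\ell_n/a,$$
where $C_2$ is universal. The same holds for $\lceil b/2\rceil\le n<b$ if some $n$-cut consists of geodesics no longer than an explicit constant $L_{g+b}$.

Her proofs refine the Cheeger-type inequality of Jammes [J], compare with mixed Steklov–Neumann problems, and estimate two isoperimetric constants case by case.

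Statement (P3) is an analogue of the Schoen–Wolpert–Yau theorem [SWY], and its lower bound has two later proofs. Hassannezhad, Métras and Perrin [HMP] allow cusps and long boundary components, and obtain
$$\sigma_n\ge\frac{C}{b|\chi|^3}\min\Big\{\frac1{(1+a)^2e^a},\frac{\ell_n}a\Big\},$$
with $|\chi|^2$ in place of $|\chi|^3$ when $n=1$. They adapt the method of Dodziuk and Randol [DR], using gradient estimates along chains of balls in a modified thick–thin decomposition. Chakradhar, Colbois and Hassannezhad [CCH] also obtain a bound linear in $\ell_n$. They reduce to Neumann eigenvalues by a trace inequality, and bound those by an extension of the Dodziuk–Randol theorem.

### What is proved here

The boundary lengths need not be equal in the following theorems.

**Theorem A.** *If $M$ has flat collars of depth $L$, then*
$$\sigma_1\ge\frac{2\min\{\ell,L\}^2}{(b+2)\,a\,|M|}.$$

**Theorem B.** *If $M$ has flat collars of depth $1$, curvature at least $-k^2$ with $k\ge0$, and $a\le D$, then*
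$$\sigma_1\ge\frac{2}{b(4+k)}\cdot\frac{\iota}{aD}.$$

**Theorem C.** *Let $M$ be hyperbolic and put $\varepsilon=\min\{\varepsilon_0,2w(a)\}$. For every $n\ge1$,*
$$\frac1{\sigma_n}\le\pi+|\partial M|\,|M|\Big(\frac1{\varepsilon^2}+\frac n{\ell_n}\Big).$$
*If $a\le\varepsilon_0$ and $n<b$, then also $\sigma_n\le\frac4\pi\min\{1,\ell_n/a_0\}$.*

Theorem A contains (P1), since $(b+2)/2\le2(b-1)$. Theorem B contains (P2), with a better constant. Theorem C contains (P3), and improves the bound of [HMP] for compact surfaces (Section 5).

The main contribution is the proof of the lower bounds, which rests on the two one-line inequalities (1) and (2) below. The first is the classical length–area principle [A, Ch. 4]; see [HS] for a related use of capacity. The second is a trace estimate in the spirit of [CCH]. Three ideas come from [P]: the tube in Theorem B, the test functions for the upper bound, and the use of Bers' theorem in Section 5. No result of [P], [HMP] or [CCH] is used.

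## 2. Elementary tools

Let $u$ be a harmonic function, smooth on $M$, with $E(u)=1$. Write $Z_t=u^{-1}(t)$. We consider only levels $t$ that are regular for both $u$ and $u|_{\partial M}$; by Sard's theorem, almost all levels are. Then $Z_t$ consists of finitely many simple closed curves and arcs ending on $\partial M$. No closed component is contractible, since it would bound a disc on which $u$ is constant by the maximum principle.

**Length and area.** Let $A\subset M$ be open, and suppose $|Z_t\cap A|\ge\lambda$ for almost every $t$ in a measurable set $J$. The coarea formula and Cauchy–Schwarz give
$$\lambda|J|\le\int_A|\nabla u|\le\sqrt{|A|}. \tag{1}$$
Energy is conformally invariant, so length and area may be measured in any conformal metric on $A$.

**Crossing a collar.** Let a collar $K$ of $\Sigma_i$ be conformal to the flat cylinder $\Sigma_i\times[0,h]$, with coordinates $(s,y)$, where $s$ is arclength on $\Sigma_i$. We call the circles $y=\text{const}$ *parallels*. For $0\le y_0\le h$, Cauchy–Schwarz gives
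$$\int|u(s,0)-u(s,y_0)|^2\,ds\le h\iint u_y^2\,ds\,dy\le h\int_K|\nabla u|^2. \tag{2}$$

**Pruning.** *If at least $n+1$ components of the complement of a multicurve meet $\partial M$, then the multicurve contains an $n$-cut.*

Indeed, take a minimal sub-multicurve with this property. Deleting one curve merges at most two components, so exactly $n+1$ components meet $\partial M$. A component missing $\partial M$ could be merged with a neighbour, contradicting minimality.

## 3. Flat collars

Let $u$ be a $\sigma_1$-eigenfunction with $E(u)=1$. It has mean zero on $\partial M$, so for every constant $m$,
$$\frac1{\sigma_1}=\int_{\partial M}u^2\le\int_{\partial M}(u-m)^2.$$

Fix $0<h<L$, and let $\|\cdot\|_i$ be the $L^2$ norm on $\Sigma_i\times[0,h]$. Choose a parallel $c_i$, at a height $y_i\in(0,h)$, with $\int_{c_i}u_s^2\le\|u_s\|_i^2/h$. Then
$$\operatorname{osc}_{c_i}u\le\tfrac12\int_{c_i}|u_s|\le\tfrac12\sqrt{a/h}\,\|u_s\|_i .$$
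Put
$$\alpha=\min_i\max_{c_i}u,\qquad\beta=\max_i\min_{c_i}u,\qquad\delta=\max\{\beta-\alpha,0\},\qquad m=\tfrac12(\alpha+\beta).$$
Each interval $u(c_i)$ has maximum at least $\alpha$ and minimum at most $\beta$, so it contains a point within $\delta/2$ of $m$. Hence $|u-m|\le\delta/2+f$ on $\Sigma_i$, where $f(s)=\operatorname{osc}_{c_i}u+|u(s,0)-u(s,y_i)|$. By (2),
$$\|f\|_{L^2(\Sigma_i)}\le\frac a{2\sqrt h}\|u_s\|_i+\sqrt h\,\|u_y\|_i\le\Big(\frac{a^2}{4h}+h\Big)^{1/2}\|\nabla u\|_i .$$
Using $(u-m)^2\le\delta^2/2+2f^2$ and summing over $i$, we obtain
$$\frac1{\sigma_1}\le\frac{ab}2\,\delta^2+2h+\frac{a^2}{2h}. \tag{3}$$

It remains to bound $\delta$. If $\delta>0$, there are $i\ne j$ such that
$$u\le\alpha\ \text{ on }c_i,\qquad u\ge\beta\ \text{ on }c_j .$$
Thus $Z_t$ separates $c_i$ from $c_j$ for every $t\in(\alpha,\beta)$.

### Proof of Theorem A

Let $\lambda=\min\{\ell,L\}$, which we may assume positive, and take $2h=\lambda$. We claim that $|Z_t|\ge\lambda$ for $t\in(\alpha,\beta)$.

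If $Z_t$ meets every parallel of some collar $\Sigma_p\times(0,L)$, then $|Z_t|\ge L$. Otherwise, choose in each collar a parallel missing $Z_t$, taking $c_i$ and $c_j$ in their own collars. Remove the annuli between these parallels and $\partial M$. What remains of $Z_t$ is a multicurve separating $\Sigma_i$ from $\Sigma_j$, and by pruning its length is at least $\ell$. This proves the claim.

By (1), $\delta^2\le|M|/\lambda^2$. Interior parallels are $1$-cuts, so $\lambda\le a_0$. Therefore
$$\lambda+\frac{a^2}\lambda\le\frac{a(a_0+a)}\lambda\le\frac{a|\partial M|}\lambda\le\frac{a|M|}{\lambda^2},$$
where the last step uses $|M|\ge L|\partial M|$. Now (3) gives $1/\sigma_1\le(\frac b2+1)\,a|M|/\lambda^2$. ∎

### Proof of Theorem B

Take $2h=\iota$ and $r=\iota/(2+k)$, so that $2r\le\iota$ and $kr\le1$. We show that $\delta^2\le D/r$, and may assume $\delta>0$.

Let $\gamma$ be a shortest path from $\Sigma_i$ to $\Sigma_j$. It crosses their two collars vertically. It enters no other collar, since an excursion below a parallel could be shortened by projecting it onto that parallel. So $\gamma$ is a minimising geodesic of length at most $D$, and the injectivity radius is at least $\iota$ on $\gamma\setminus V$. As $y\to1$, the parallels of $\Sigma_i$ converge to a closed geodesic through a point of $\gamma\setminus V$. Hence $2\iota\le|\Sigma_i|$, and likewise $2\iota\le|\Sigma_j|$.

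For $x\in\gamma$, every loop in $B(x,r)$ is contractible in $M$. Indeed, if $x$ is within $r$ of a point $x'\in\gamma\setminus V$, the ball lies in the disc $B(x',\iota)$. Otherwise it lies in a flat collar of circumference greater than $2r$.

Let $t\in(\alpha,\beta)$. Then $Z_t$ meets $\gamma$ at a point $x$ between $c_i$ and $c_j$. Consider the component of $Z_t$ through $x$. If it is closed, it is noncontractible. If it is an arc, it cannot cross $c_i$ or $c_j$, so its ends lie on other boundary components, at distance at least $1$ from $x$. In both cases it leaves $B(x,r)$ in both directions. Hence
$$|Z_t\cap T|\ge2r,\qquad\text{where } T=\{d(\cdot,\gamma)<r\}.$$

The tube $T$ is covered by the minimising geodesics of length less than $r$ normal to $\gamma$. By Jacobi field comparison [G, Ch. 8], its area element at distance $\rho$ from $\gamma$ is at most $\cosh(k\rho)\,d\rho\,ds\le2\,d\rho\,ds$. So $|T|\le4rD$, and (1) gives $\delta^2\le D/r$.

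The argument for $2\iota\le|\Sigma_i|$ applies to any pair of boundary components, so $\iota\le a\le D$. Thus (3) yields
$$\frac1{\sigma_1}\le\frac{ab(2+k)D}{2\iota}+\frac{2aD}\iota\le\frac{b(4+k)}2\cdot\frac{aD}\iota .\qquad∎$$

## 4. Hyperbolic surfaces

Call a simple closed geodesic, possibly a boundary component, *short* if its length is less than $\varepsilon_0$. We use two textbook facts; see [Bu, Theorems 1.6.6, 4.1.1 and 4.1.6], applied to the double of $M$.

**(H1)** Disjoint simple closed geodesics $\gamma$ have disjoint collars $\{d(\cdot,\gamma)\le w(|\gamma|)\}$. These are cylinders with metric $d\rho^2+\cosh^2\!\rho\,ds^2$; for a boundary component only one half is present. Such a family has at most $3g-3+b$ interior members.

The substitution $y=\arctan\sinh\rho$ shows that each half-collar is conformal to a flat cylinder of circumference $|\gamma|$ and height $\arctan(1/\sinh(|\gamma|/2))$. This height is less than $\pi/2$, and is at least $\pi/4$ when $|\gamma|\le\varepsilon_0$.

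**(H2)** Distinct short geodesics are disjoint. A noncontractible simple closed curve $z$ with $|z|<\varepsilon_0$ is homotopic to a short geodesic $\gamma$, and lies in the interior of its collar.

The last assertion follows from the displacement formula [Be, Theorem 7.35.1], which gives $\sinh(|\gamma|/2)\cosh d(x,\gamma)\le\sinh(|z|/2)<1$ for $x\in z$.

### Proof of the lower bound in Theorem C

Fix a finite $\lambda$ with $0<\lambda\le\ell_n/n$.

*Step 1: the choice of $u$.* Call two boundary components *equivalent* if no family of short interior geodesics of total length less than $\lambda$ separates them. This relation is transitive, because a family separating $\Sigma_i$ from $\Sigma_j$ separates any third component from one of them. (This is the familiar inequality for minimum cuts [GH].)

There are at most $n$ classes. Otherwise, take $n+1$ pairwise inequivalent components. Start with no geodesics, and as long as two of these components are not separated, add a family of length less than $\lambda$ separating them. After at most $n$ steps they are all separated. The geodesics used are disjoint by (H2), and their total length is less than $n\lambda\le\ell_n$. Pruning contradicts the definition of $\ell_n$.

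The span of the first $n+1$ eigenfunctions therefore contains a nonzero $u$ with integral zero over each class. It is harmonic and nonconstant. Normalise it by $E(u)=1$, so that
$$\frac1{\sigma_n}\le\int_{\partial M}u^2.$$

*Step 2: the level curves.* Let $K_i$ be the collar of $\Sigma_i$, and let $c_i$ be its other boundary circle. Let $M'$ be the subsurface bounded by all the $c_i$. Fix a class $S$, and let $I$ be the smallest interval containing $u(c_i)$ for all $\Sigma_i$ in $S$. We claim that
$$|I|\le\sqrt{|M|}\,\Big(\frac1\varepsilon+\frac1{\sqrt\lambda}\Big). \tag{4}$$

By (1), the levels with $|Z_t|\ge\varepsilon$ have measure at most $\sqrt{|M|}/\varepsilon$.

Now let $t$ be an interior point of $I$ with $|Z_t|<\varepsilon$. Then $Z_t$ misses every $c_p$. Indeed, an arc of $Z_t$ meeting $c_p$ would have length at least $2w(a)$, and a closed component lies in the interior of the collar of a short geodesic by (H2). Hence $u<t$ on some $c_i$ and $u>t$ on some $c_j$, with $\Sigma_i$ and $\Sigma_j$ in $S$.

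Each component of $Z_t\cap M'$ goes once around the collar of a short interior geodesic. Let $G$ be the set of these geodesics. Any path from $c_i$ to $c_j$ in $M'$ has odd intersection number with $Z_t\cap M'$. Intersection numbers mod $2$ are homotopy invariant, so the path meets a member of $G$. Thus $G$ separates $\Sigma_i$ from $\Sigma_j$. These components are equivalent, so
$$\sum_{\gamma\in G}|\gamma|\ge\lambda .$$

Let $A$ be the union of the open collars of all short interior geodesics. Give the collar of $\gamma$ the conformal flat metric of circumference $\min\{|\gamma|,\lambda\}$. Its height is then less than $\pi$. In this metric,
$$|A|\le\pi\lambda(3g-3+b)\le\lambda|M|,\qquad |Z_t\cap A|\ge\sum_{\gamma\in G}\min\{|\gamma|,\lambda\}\ge\lambda,$$
where $|M|$ and $|\gamma|$ still refer to the hyperbolic metric. By (1), the levels in $I$ with $|Z_t|<\varepsilon$ have measure at most $\sqrt{|M|/\lambda}$. This proves (4).

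*Step 3: summation.* Let $m$ be the midpoint of $I$, so that $|u-m|\le|I|/2$ on $c_i$ for all $\Sigma_i$ in $S$. Since $\int_Su=0$, inequality (2) with $h<\pi/2$ gives
$$\int_Su^2\le\int_S(u-m)^2\le\tfrac12|S|\,|I|^2+\pi\sum_{\Sigma_i\text{ in }S}\int_{K_i}|\nabla u|^2 .$$
Summing over the classes and using (4), we obtain
$$\frac1{\sigma_n}\le|\partial M|\,|M|\Big(\frac1{\varepsilon^2}+\frac1\lambda\Big)+\pi .$$
Finally, let $\lambda\to\ell_n/n$. ∎

### Proof of the upper bound in Theorem C

Let $a\le\varepsilon_0$ and $n<b$. On each boundary collar take the function $\max\{1-4y/\pi,0\}$, extended by zero. These $b$ functions have disjoint supports and Rayleigh quotient $4/\pi$. So $\sigma_n\le4/\pi$.

If $\ell_n<a_0$, take any geodesic $n$-cut $c$ with $|c|<a_0$, and discard the geodesics that have the same piece on both sides. For each of the $n+1$ pieces, take the function equal to $\min\{4y/\pi,1\}$ on the half-collars of $c$ in that piece, to $1$ on the rest of the piece, and to $0$ elsewhere. Its energy is at most $4|c|/\pi$, and the integral of its square over $\partial M$ is at least $a_0$. The supports have disjoint interiors, so $\sigma_n\le4|c|/(\pi a_0)$. Take the infimum over $c$. ∎

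## 5. Consequences of Theorem C

### Deduction of (P3)

The upper bound holds with $C_2=4/\pi$. For the lower bound, $a\le\varepsilon_0$ implies $\varepsilon=\varepsilon_0$, so Theorem C gives
$$\ell_n^2/\sigma_n\le C(g,b)\,(\ell_n^2+\ell_n).$$
It remains to check that the hypotheses of (P3) bound $\ell_n$ in terms of $g$ and $b$. For $n\ge\lceil b/2\rceil$ they give $\ell_n\le(3g-3+b)L_{g+b}$ directly.

For $n<\lceil b/2\rceil$ we use Bers' theorem in the form of [Bu, Theorem 5.2.3]: on a closed hyperbolic surface, the simple closed geodesics of length at most $\varepsilon_0$ extend to a pants decomposition whose lengths are bounded in terms of the genus. Applied to the double of $M$, this gives a pants decomposition of $M$ whose total length is bounded in terms of $g$ and $b$. Since $M$ is not itself a pair of pants, each piece contains at most two of the $\Sigma_i$. So at least $\lceil b/2\rceil\ge n+1$ pieces meet $\partial M$, and pruning gives a geodesic $n$-cut of bounded length. ∎

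### The dependence on $\chi$

Since $w(a)=\log\coth(a/4)\ge2e^{-a/2}$, we have $\varepsilon^{-2}\le e^a$. Theorem C therefore gives, with a universal constant $c>0$,
$$\sigma_n\ge\frac{c}{b|\chi|}\min\Big\{\frac1{(1+a)e^a},\frac{\ell_n}{na}\Big\}.$$
For $n<b$ we have $n\le2|\chi|$. So for compact surfaces this improves the bound of [HMP] by at least one power of $|\chi|$.

The authors of [HMP] ask whether the optimal power of $|\chi|$ is $-1$. For $\sigma_1$ on compact surfaces the answer is yes, by the bound above and the following example.

Glue in a row $g$ copies of a fixed two-holed hyperbolic torus whose boundary components have length $1$. Then $b=2$, $a=1$ and $|\chi|=2g$. A closed geodesic either stays in one copy or crosses the collar of a gluing curve, so $\ell_1$ is bounded below independently of $g$. Take a function that goes from $-g/2$ to $g/2$, increasing by $1$ across each copy in the same way. It has energy $O(g)$, boundary mean zero, and squared boundary norm $g^2/2$. Hence $\sigma_1=O(1/|\chi|)$.
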